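\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\newcommand{\fbar}{\bar{f}}
\newcommand{\dbar}{\bar{d}}
\newcommand{\cbar}{\bar{c}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\htop}{h_{\mathrm{top}}}

\title[Topological models of loosely Bernoulli systems]{On topological models of loosely Bernoulli systems of arbitrary entropy}
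\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garc\'{i}a-Ramos and Kwietniak characterised the topological models of zero entropy loosely Bernoulli systems by the vanishing of the Feldman-Katok pseudometric. We remove the restriction on entropy. Call a set rich if it has the largest Bowen entropy that its orbit statistics allow. We prove that a topological dynamical system is uniquely ergodic with a loosely Bernoulli measure, of zero, positive or infinite entropy, if and only if any two rich sets are at Feldman-Katok distance zero. The same condition for the Besicovitch pseudometric characterises the topological models of Bernoulli shifts. There are versions for a single ergodic measure and for measures of maximal entropy. We also show that the criterion has no positive threshold: for every $\eps>0$ there is a strictly ergodic system which is not loosely Bernoulli, although any two orbits can be matched at every resolution outside a set of density $\eps$.
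\end{abstract}
\maketitle

\section{Introduction}
Ergodic theory classifies measure-preserving systems (MPSs) up to isomorphism. Topological dynamics classifies topological dynamical systems (TDSs), that is, continuous maps of compact metrisable spaces, up to conjugacy. The Jewett-Krieger theorem links the two subjects: every ergodic MPS has a \emph{topological model}, a uniquely ergodic TDS whose invariant measure gives an isomorphic MPS. The models of one MPS can look very different. One would therefore like to know which classes of MPSs can be recognised from the way the orbits of a model follow each other. We answer this question for Bernoulli and for loosely Bernoulli systems.

We first recall the two classes. In Ornstein's theory \cite{ornstein,OW}, a process is isomorphic to a Bernoulli shift exactly when the law of a long future word depends little on the past, the dependence being measured in the Hamming distance $\dbar_n$. Feldman \cite{feldman} put the edit distance $\fbar_n$ in the place of $\dbar_n$ and obtained the \emph{loosely Bernoulli} systems. The aperiodic ones form three Kakutani equivalence classes, of zero, of positive finite, and of infinite entropy \cite{katok,ORW}. Those of zero entropy are called \emph{loosely Kronecker}.

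The topological counterparts of $\dbar$ and $\fbar$ are the Besicovitch pseudometric $\rho_B$ and the Feldman-Katok pseudometric $\rho_{FK}$ of Kwietniak and {\L}\k{a}cka \cite{KL}. Garc\'{i}a-Ramos and Kwietniak \cite[Theorem 1.1]{GRK} proved that an ergodic measure is loosely Kronecker if and only if $\rho_{FK}$ vanishes on a set of full measure. They also proved that a TDS is a model of a loosely Kronecker system if and only if $\rho_{FK}$ vanishes identically. This settles the first of Feldman's three classes.

In positive entropy some orbits are far apart, so we compare sets instead of points. Put
\[
\rho_{FK}(A,B)=\inf\{\rho_{FK}(x,y):x\in A,\ y\in B\}.
\]
Informally, a nonempty Borel set is \emph{rich} if its points share the same orbit statistics and its Bowen entropy is as large as these statistics allow. The precise Definition \ref{def:rich} is invariant under conjugacy and mentions no measure. In a uniquely ergodic TDS of finite entropy it just says that the Bowen entropy $h(A)$ equals $\htop(T)$.

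\begin{theorem}[Theorems \ref{thm:measure} and \ref{thm:models} combined]\label{thm:main}
Let $(X,T)$ be a TDS.
\begin{enumerate}
\item An ergodic measure $\mu$ is loosely Bernoulli if and only if there is a Borel set $M$ with $\mu(M)=1$ such that $\rho_{FK}(A,B)=0$ for all rich sets $A,B\subset M$. In this case one can take for $M$ the set of all generic points of $\mu$.
\item $(X,T)$ is a topological model of a loosely Bernoulli system if and only if $\rho_{FK}(A,B)=0$ for all rich sets $A,B\subset X$.
\end{enumerate}
Both statements remain true with ``Bernoulli'' and $\rho_B$ in the place of ``loosely Bernoulli'' and $\rho_{FK}$.
\end{theorem}

The entropy may take any value in $[0,\infty]$, and we assume neither expansiveness nor invertibility. In zero entropy single points are rich, and Theorem \ref{thm:main} reduces to the theorem of \cite{GRK}. The exact equality $\rho_{FK}(x,y)=0$ has a counterpart too. We prove that $\mu$ is loosely Bernoulli if and only if any two rich probability measures on its generic points have a coupling under which $\rho_{FK}=0$ almost surely.

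In zero entropy, unique ergodicity is the same as uniqueness of the measure of maximal entropy. Read in this way, the theorem of \cite{GRK} has a second extension. It applies to all subshifts, to all $C^\infty$ maps of compact manifolds \cite{buzzi}, and to all TDSs of zero entropy.

\begin{theorem}[Theorem \ref{thm:mme}]\label{thm:main-mme}
An asymptotically $h$-expansive TDS has a unique measure of maximal entropy, and this measure is loosely Bernoulli, if and only if $\rho_{FK}(A,B)=0$ for all nonempty Borel sets with $h(A)=h(B)=\htop(T)$. The same holds for the Bernoulli property and $\rho_B$.
\end{theorem}

Distance zero requires matches which leave out an arbitrarily small proportion of times. One might hope that some fixed small proportion is enough, provided that it is achieved at every resolution $\delta$. This fails already in zero entropy.

\begin{theorem}\label{thm:nogap}
For every $\eps>0$ there is a strictly ergodic subshift $X$ of zero entropy which is not loosely Bernoulli and satisfies $\fbar_\delta(x,y)<\eps$ for all $x,y\in X$ and all $\delta>0$.
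\end{theorem}

\subsection{Related results}
Trilles \cite{trilles} carried the theorem of \cite{GRK} over to flows, again in zero entropy. Cai and Li \cite{CL} expressed entropy through the Feldman-Katok metric, and Bucki, Kupsa and Kwietniak \cite{BKK} compared the variants of $\fbar$ for invariant measures. We know of no earlier characterisation through $\rho_{FK}$ or $\rho_B$ of the models of positive entropy loosely Bernoulli or Bernoulli systems.

The principle that correct statistics and almost maximal entropy force closeness is classical for stationary processes. It is the definition of finitely determined processes \cite{ornstein} and of finitely fixed processes \cite{ORW}; see \cite{austin,CK} for recent work in this spirit on equilibrium measures. For sets of words of one length it appears as the almost blowing-up property of Marton and Shields \cite{MS}. Our sets need not carry any invariant measure, and a single pair of orbits has to be close on all long initial segments at once. The nearest result of this type is due to Greenberg, Miller, Shen and Westrick \cite{GMSW}: a binary sequence of effective Hausdorff dimension one is at Besicovitch distance zero from a sequence which is random for the fair coin.

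Several of our tools are borrowed. Coupling block by block goes back to Ornstein and to Marton \cite{marton}. Lemma \ref{lem:forget} uses the Hellinger martingale familiar from Kakutani's dichotomy, and resembles the weak merging of Lehrer and Smorodinsky \cite{LS}. Lemma \ref{lem:duality} is a special case of Kellerer's duality \cite{kellerer}. The words in the proof of Theorem \ref{thm:nogap} oscillate at widely separated scales, as Feldman's words do \cite{feldman}.

\subsection{Organisation of the paper}
Section \ref{sec:basic} fixes notation and Section \ref{sec:rich} introduces rich sets. The first part of Theorem \ref{thm:main} is proved in Section \ref{sec:LB}. Its second part and Theorem \ref{thm:main-mme} are proved in Section \ref{sec:TLB}. Section \ref{sec:examples} has examples and the proof of Theorem \ref{thm:nogap}. The duality lemma is proved in the appendix.

\section{Basic definitions and notation}\label{sec:basic}

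\subsection{Topological dynamics}
Throughout, $(X,T)$ is a TDS with a compatible metric $d$. A \textbf{measure} on $X$ is a Borel probability measure, not necessarily invariant, and a \textbf{partition} is a finite Borel partition. We write $\overline{D}$ for upper asymptotic density. Let $V(x)$ be the set of weak$^*$ limit points of $\frac1n\sum_{t<n}\delta_{T^tx}$. For an invariant measure $\mu$ and a weak$^*$ open set $W$ of measures, we use the Borel sets
\[
G_\mu=\{x:V(x)=\{\mu\}\},\qquad X_W=\{x:V(x)\subset W\}.
\]
The points of $G_\mu$ are the \textbf{generic points} of $\mu$. Neighbourhoods of measures are always open.

For a finite cover $\cU$ of $X$ put $\cU^n=\bigvee_{t<n}T^{-t}\cU$. If $\cP$ is a partition, then $\cP^n(x)$ is the atom of $\cP^n$ containing $x$. We also read it as a word of length $n$ over the alphabet $\cP$. The infinite itinerary of $x$ is $\cP^\infty(x)$.

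Given $A\subset X$, let $h(A,\cU)$ be the infimum of those $s>0$ such that, for every $N$, the set $A$ is covered by countably many sets $U_i\in\cU^{n_i}$ with $n_i\ge N$ and $\sum_ie^{-sn_i}<1$. The \textbf{Bowen entropy} $h(A)$ is the supremum of $h(A,\cU)$ over finite open covers \cite{bowen,pesin}. For a partition, $h(A,\cP)$ is the Hausdorff dimension of $\cP^\infty(A)$ in the metric $e^{-\min\{t:u_t\ne v_t\}}$. We need four standard facts.
\begin{enumerate}
\item[(E1)] $h(A,\cU)$ does not decrease when $\cU$ is refined, and $h(\bigcup_iA_i,\cU)=\sup_ih(A_i,\cU)$ for countable unions.
\item[(E2)] Let $b\ge0$. Suppose that for all large $n$ and all $U\in\cU^n$ the set $A\cap U$ is covered by at most $Ce^{bn}$ elements of $\cV^n$. Then $h(A,\cV)\le h(A,\cU)+b$.
\item[(E3)] A measure $\nu$ satisfies $\liminf_n-\frac1n\log\nu(\cP^n(x))\ge s$ for $\nu$-a.e.\ $x$ if and only if $h(A,\cP)\ge s$ for every Borel set $A$ with $\nu(A)>0$.
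\item[(E4)] If $A$ is a nonempty Borel set and $s<h(A,\cP)$, then there are a measure $\nu$ with $\nu(A)=1$ and a constant $C$ such that $\nu(u)\le Ce^{-sn}$ for all $n$ and all $u\in\cP^n$.
\end{enumerate}
The first two follow from the definition. The ``only if'' part of (E3) is the mass distribution principle. The ``if'' part holds because at most $e^{rn}$ atoms of $\cP^n$ have measure above $e^{-rn}$, so the set where the lower limit is below $r$ has $h(\cdot,\cP)\le r$. For $s\le0$, a Dirac measure gives (E4). For $s>0$, apply Frostman's lemma to the analytic set $\cP^\infty(A)$ (see \cite{howroyd} and \cite[Chapter 8]{mattila}), and lift the resulting measure to $A$ by the Jankov-von Neumann selection theorem \cite[Theorem 18.1]{kechris}.

\subsection{Ergodic theory}
Let $\mu$ be an ergodic invariant measure. We write $h_\mu(\cP)=\lim_n\frac1nH_\mu(\cP^n)$ and $h_\mu(T)=\sup_\cP h_\mu(\cP)$. Let $\partial\cP$ be the union of the boundaries of the atoms of $\cP$. We call $\cP$ \textbf{$\mu$-regular} if $\mu(\partial\cP)=0$. Joins and preimages of $\mu$-regular partitions are $\mu$-regular. A \textbf{basic sequence} is a sequence $(\cP_k)$ of $\mu$-regular partitions, each refining the previous one, with $\diam\cP_k\to0$. Such sequences exist. They satisfy $H_\mu(\cP|\cP_k)\to0$ for every $\cP$, and so $h_\mu(\cP_k)\to h_\mu(T)$.

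Suppose that $g$ is constant on the atoms of a $\mu$-regular partition and $\int g\,d\mu<a$. Then there is a neighbourhood $W$ of $\mu$ such that
\begin{equation}\label{eq:freq}
\limsup_{N\to\infty}\frac1N\sum_{t<N}g(T^tx)<a\qquad\text{for every }x\in X_W.
\end{equation}
Indeed, there is a continuous $\phi\ge g$ with $\int\phi\,d\mu<a$, and we take $W=\{\nu:\int\phi\,d\nu<a\}$.

For words $u,v$ of length $n$, let $\dbar_n(u,v)$ be the proportion of places where they differ. Let $\fbar_n(u,v)=1-k/n$, where $k$ is the length of their longest common subsequence. From now on \emph{$\cbar$ stands for either $\dbar$ or $\fbar$}. Then $\cbar_n$ is a metric bounded by $1$, and $n\cbar_n$ is subadditive under concatenation. For probability vectors $p,q$ on words of length $n$, let $\cbar_n(p,q)$ be the least mean of $\cbar_n$ under a coupling of $p$ and $q$. This is a metric, convex in each variable, and $\cbar_n(p,q)\le\|p-q\|:=\frac12\sum_b|p(b)-q(b)|$.

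Fix a partition $\cP$. For a measure $\nu$, let $\nu^n$ be the law of $\cP^n(x)$ under $\nu$. For $u\in\cP^m$ with $\nu(u)>0$, let $\nu^n(\cdot|u)$ be the law of $\cP^n(T^mx)$ given that $x\in u$. Put
\[
\alpha_{n,m}(\cP)=\int\cbar_n\bigl(\mu^n(\cdot|\cP^m(x)),\mu^n\bigr)\,d\mu(x).
\]

\begin{definition}
An ergodic measure $\mu$ is \textbf{$\cbar$-Bernoulli} if $\inf_n\sup_m\alpha_{n,m}(\cP)=0$ for every partition $\cP$.
\end{definition}

For $\cbar=\fbar$ this is the averaged form of Feldman's definition of a \textbf{loosely Bernoulli} system \cite{feldman,ORW}. For $\cbar=\dbar$ it says that every partition is very weak Bernoulli. By \cite{ornstein,OW}, this holds exactly when $\mu$ is \textbf{Bernoulli}, that is, when the natural extension of $(X,\mu,T)$ is isomorphic to a Bernoulli shift. The shift may be trivial or have infinite entropy.

\subsection{Dynamical pseudometrics}
An \textbf{$(n,\delta)$-match} of $x$ and $y$ is an increasing bijection $\pi$ between two subsets of $\{0,\dots,n-1\}$ with $d(T^ix,T^{\pi(i)}y)<\delta$ for all $i$ in its domain. Its \textbf{fit} is the size of the domain. Let $\fbar_{n,\delta}(x,y)=1-k/n$, where $k$ is the largest fit. Define $\dbar_{n,\delta}$ in the same way, allowing only matches with $\pi(i)=i$. Put
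\[
\cbar_\delta(x,y)=\limsup_{n\to\infty}\cbar_{n,\delta}(x,y),\qquad
\rho(x,y)=\inf\{\delta>0:\cbar_\delta(x,y)<\delta\}.
\]
For $\cbar=\fbar$ we get the \textbf{Feldman-Katok pseudometric} $\rho_{FK}$. For $\cbar=\dbar$ we get the \textbf{Besicovitch pseudometric} $\rho_B$, in a form uniformly equivalent to $\limsup_n\frac1n\sum_{t<n}d(T^tx,T^ty)$; see \cite{GRK}. The letter $\rho$ always denotes the pseudometric that goes with $\cbar$. The condition $\rho(A,B)=0$ does not depend on the choice of $d$. Directly from the definition, for every partition $\cP$,
\begin{equation}\label{eq:names}
\rho(x,y)\le\max\Bigl\{\diam\cP,\ \limsup_{N\to\infty}\cbar_N\bigl(\cP^N(x),\cP^N(y)\bigr)\Bigr\}.
\end{equation}

\section{Rich sets and measures}\label{sec:rich}
Let $[x]$ be the set of all $y\in X$ such that $\frac1n\sum_{t<n}(\phi(T^tx)-\phi(T^ty))\to0$ for every continuous $\phi$. We call a partition $\cP$ \textbf{$x$-regular} if
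\[
\inf\bigl\{\overline{D}(\{t:T^tx\in U\}):U\text{ is open and }\partial\cP\subset U\bigr\}=0.
\]

\begin{definition}\label{def:rich}
A Borel set $A$ is \textbf{rich} if there is $x\in A$ such that $A\subset[x]$ and $h(A,\cP)=h([x],\cP)$ for every $x$-regular partition $\cP$.
\end{definition}

For the rest of this section and for the next one, $\mu$ is a fixed ergodic measure. If $x\in G_\mu$, then $[x]=G_\mu$, and by the portmanteau theorem a partition is $x$-regular exactly when it is $\mu$-regular. A \textbf{rich measure on $G_\mu$} is a measure $\nu$ with $\nu(G_\mu)=1$ such that every Borel subset of $G_\mu$ of positive $\nu$-measure is rich.

Our first lemma says that entropy which a set lacks in one partition cannot be regained in a finer one.

\begin{lemma}\label{lem:compare}
Let $\cP,\cQ$ be $\mu$-regular partitions with $\cQ$ refining $\cP$, and let $\theta>0$. There is a neighbourhood $W$ of $\mu$ such that for every $A\subset X_W$,
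\[
h(A,\cQ)\le h(A,\cP)+h_\mu(\cQ)-h_\mu(\cP)+\theta.
\]
In particular, for $A\subset G_\mu$ the inequality holds with $\theta=0$.
\end{lemma}

\begin{proof}
Put $b=h_\mu(\cQ)-h_\mu(\cP)+\theta$ and choose $k$ with $H_\mu(\cQ^k|\cP^k)+\log2<kb$. On the atoms of $\cQ^k$ contained in a given $u\in\cP^k$, let $q$ be the average of $\mu(\cdot|u)$ and the uniform probability vector. If $\mu(u)=0$, let $q$ be uniform. The function $g(x)=-\log q(\cQ^k(x))$ is nonnegative and $\int g\,d\mu<kb$. Take $W$ from \eqref{eq:freq}. Then every $A\subset X_W$ is the union of the sets
\[
A_N=\Bigl\{x\in A:\sum_{t<n}g(T^tx)\le nkb\text{ for all }n\ge N\Bigr\}.
\]
If $x\in A_N$ and $n\ge N$, then for some residue $r$ modulo $k$ we have
\[
\prod_{0\le t\le n-k,\ t\equiv r}q(\cQ^k(T^tx))\ge e^{-nb}.
\]
Once $\cP^n(x)$ and $r$ are fixed, the products of this form sum to at most $1$ over the possible choices of the $k$-blocks. These blocks cover all but at most $2k$ letters of $\cQ^n(x)$. So the part of $A_N$ lying in one atom of $\cP^n$ meets at most $k|\cQ|^{2k}e^{nb}$ atoms of $\cQ^n$. Now apply (E2) and (E1).
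\end{proof}

\begin{proposition}\label{prop:rich}
Let $(\cP_k)$ be a basic sequence and let $A\subset G_\mu$ be a nonempty Borel set.
\begin{enumerate}
\item We have $h(G_\mu,\cP)=h_\mu(\cP)$ for every $\mu$-regular $\cP$, and $\mu$ is a rich measure.
\item $A$ is rich if and only if $h_\mu(\cP_k)-h(A,\cP_k)\to0$.
\item If $A$ is rich, then $h(A)=h_\mu(T)$. The converse holds when $h_\mu(T)<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Lemma \ref{lem:compare}, applied to the partitions $\{X\}$ and $\cP$, gives $h(G_\mu,\cP)\le h_\mu(\cP)$. By the Shannon-McMillan-Breiman theorem and (E3), every Borel set $B$ with $\mu(B)>0$ has $h(B,\cP)\ge h_\mu(\cP)$.

(2) Put $\Delta(\cP)=h_\mu(\cP)-h(A,\cP)$. By (1), $A$ is rich exactly when $\Delta$ vanishes on all $\mu$-regular partitions. For such a partition $\cP$, part (1), Lemma \ref{lem:compare} and (E1) give
\[
0\le\Delta(\cP)\le\Delta(\cP\vee\cP_k)\le\Delta(\cP_k)+H_\mu(\cP|\cP_k).
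\]
The claim follows on letting $k\to\infty$.

(3) By (2), it is enough to show that $h(A)=\lim_kh(A,\cP_k)$. Every open cover is refined by some $\cP_k$, which gives ``$\le$''. For the other inequality, fix a $\mu$-regular $\cP$ and $\theta>0$. Choose an open $U\supset\partial\cP$ with $\mu(\overline U)<\theta$. Let $\cU$ be the open cover formed by $U$ and the interiors of the atoms of $\cP$. Let $A_N$ consist of the points of $A$ which, for every $n\ge N$, visit $U$ at most $\theta n$ times before time $n$. Then $A=\bigcup_NA_N$. For $n\ge N$, an element of $\cU^n$ which meets $A_N$ is covered by at most $|\cP|^{\theta n}$ atoms of $\cP^n$. By (E2) and (E1), $h(A,\cP)\le h(A)+\theta\log|\cP|$. Let $\theta\to0$.
\end{proof}

Conditioning on the past gives further rich measures. Let $(\hat X,\hat\mu,\hat T)$ be the natural extension of $(X,\mu,T)$. We regard partitions of $X$ as partitions of $\hat X$ and put $\cP^-=\bigvee_{t\ge1}\hat T^t\cP$. Given $\cP$, let $\mu_\omega$, $\omega\in\hat X$, be the conditional law of the projection $\hat X\to X$ given $\cP^-$. Thus $\mu=\int\mu_\omega\,d\hat\mu(\omega)$.

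\begin{lemma}\label{lem:past}
For every partition $\cP$ and $\hat\mu$-a.e.\ $\omega$, the measure $\mu_\omega$ is a rich measure on $G_\mu$.
\end{lemma}

\begin{proof}
Clearly $\mu_\omega(G_\mu)=1$ almost surely. Let $\cQ$ be a member of a fixed basic sequence and put $\cR=\cP\vee\cQ$. Write $x$ for the projection of $\omega$, and let $r_n(\omega)$ be the conditional measure of the atom $\cR^n(x)$ given $\cR^-$. By the chain rule, $\log r_n=\sum_{t<n}\log r_1\circ\hat T^t$. Hence $-\frac1n\log r_n\to h_\mu(\cR)$ almost surely. Consider
\[
Y_n=\frac{\mu_\omega(\cQ^n(x))}{\mu(\cQ^n(x))}\cdot\frac{\mu(\cR^n(x))}{r_n(\omega)}.
\]
Since $\mu_\omega$ is $\cR^-$-measurable,
\[
\E(Y_n\mid\cR^-)\le\sum_{u\in\cQ^n,\ \mu(u)>0}\ \sum_{v\in\cR^n,\ v\subset u}\frac{\mu_\omega(u)}{\mu(u)}\,\mu(v)\le1.
\]
By the Borel-Cantelli lemma, almost surely $Y_n\le n^2$ for large $n$. The Shannon-McMillan-Breiman theorem, applied to $\cR$ and to $\cQ$, now gives
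\[
\liminf_{n\to\infty}-\frac1n\log\mu_\omega(\cQ^n(x))\ge h_\mu(\cQ)
\]
almost surely. Therefore, for a.e.\ $\omega$, this inequality holds for $\mu_\omega$-a.e.\ $x$ and every member $\cQ$ of the basic sequence. We conclude by (E3) and Proposition \ref{prop:rich}.
\end{proof}

\section{Loosely Bernoulli systems}\label{sec:LB}
We show first that a measure with nearly the statistics and nearly the entropy of a $\cbar$-Bernoulli measure forgets its past at most times. Then we couple two such measures.

\begin{definition}
Fix a measure $\nu$, a partition $\cP$, $n\ge1$ and $\eps>0$. A time $t$ is \textbf{bad} for $x$ if $\cbar_n\bigl(\nu^n(\cdot|\cP^t(x)),\mu^n\bigr)>\eps$. We call $\nu$ \textbf{$(\cP,n,\eps)$-forgetful} if for $\nu$-a.e.\ $x$ the bad times have upper density less than $\eps$.
\end{definition}

\begin{lemma}\label{lem:forget}
Let $\mu$ be $\cbar$-Bernoulli, let $\cP$ be $\mu$-regular and let $\eps>0$. There are $n\ge1$, $\eta>0$ and a neighbourhood $W$ of $\mu$ with the following property. If $\nu(X_W)=1$ and
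\begin{equation}\label{eq:local}
\liminf_{N\to\infty}-\frac1N\log\nu(\cP^N(x))\ge h_\mu(\cP)-\eta\qquad\text{for $\nu$-a.e.\ }x,
\end{equation}
then $\nu$ is $(\cP,n,\eps)$-forgetful.
\end{lemma}

\begin{proof}
Put $h=h_\mu(\cP)$ and take $0<\theta<1/2$ with $2\sqrt\theta+2\theta<\eps^2$. Choose $n$ with $\sup_m\alpha_{n,m}(\cP)<\theta$, and then $m$ with $H_\mu(T^{-m}\cP^n|\cP^m)<nh+\theta$. Set $\eta=\theta/n$. For $u\in\cP^m$ define a probability vector on all words $b$ of length $n$ by
\[
q_u(b)=(1-\theta)\mu^n(b|u)+\theta|\cP|^{-n},
\]
where $\mu^n(\cdot|u)$ means $\mu^n$ if $\mu(u)=0$. The functions
\[
g_1(x)=-\log q_{\cP^m(x)}\bigl(\cP^n(T^mx)\bigr),\qquad g_2(x)=\cbar_n\bigl(q_{\cP^m(x)},\mu^n\bigr)
\]
are constant on the atoms of $\cP^{m+n}$. Since $-\log(1-\theta)\le2\theta$, we have $\int g_1\,d\mu<nh+3\theta$. Also $\int g_2\,d\mu\le\alpha_{n,m}(\cP)+\theta<2\theta$. Choose $W$ so that \eqref{eq:freq} holds for $g_1$ and $g_2$ with these two bounds.

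Let $\nu$ be as in the statement. For $t\ge m$ define the following functions of $x$:
\begin{gather*}
b_t=\cP^n(T^tx),\qquad p_t=\nu^n(\cdot|\cP^t(x)),\qquad q_t=q_{\cP^m(T^{t-m}x)},\\
a_t=\sum_b\sqrt{p_t(b)q_t(b)}\in(0,1].
\end{gather*}
Fix $m\le r<m+n$ and put $t_j=r+jn$. Under $\nu$, the products
\[
\prod_{j<k}\frac1{a_{t_j}}\sqrt{\frac{q_{t_j}(b_{t_j})}{p_{t_j}(b_{t_j})}},\qquad k\ge0,
\]
form a nonnegative martingale with respect to the partitions $\cP^{t_k}$. So they are almost surely bounded. Moreover, $\prod_{j<k}p_{t_j}(b_{t_j})=\nu(\cP^{t_k}(x))/\nu(\cP^r(x))$. Given $N$, use the least $k$ with $t_k\ge N$, take logarithms, and sum over the $n$ values of $r$. For $\nu$-a.e.\ $x$ we obtain
\[
\sum_{m\le t<N}-2\log a_t\le n\log\nu(\cP^N(x))+\sum_{t<N-m}g_1(T^tx)+O(1).
\]
By \eqref{eq:local} and the choice of $W$, the upper average of $-2\log a_t$ is at most $-n(h-\eta)+nh+3\theta=4\theta$.

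The Cauchy-Schwarz inequality gives $\|p_t-q_t\|^2\le1-a_t^2\le-2\log a_t$. Hence the upper average of $\|p_t-q_t\|$ is at most $2\sqrt\theta$. Finally,
\[
\cbar_n(p_t,\mu^n)\le\|p_t-q_t\|+g_2(T^{t-m}x),
\]
so the upper average of $\cbar_n(p_t,\mu^n)$ is at most $2\sqrt\theta+2\theta<\eps^2$. Markov's inequality ends the proof.
\end{proof}

\begin{lemma}\label{lem:couple}
Let $\cP_1,\cP_2,\dots$ be partitions, each refining the previous one. Let $\eps_1\ge\eps_2\ge\dots>0$ and $n_k\ge1$. If $\nu$ and $\nu'$ are $(\cP_k,n_k,\eps_k)$-forgetful for every $k$, then they have a coupling under which, almost surely,
\[
\limsup_{N\to\infty}\cbar_N\bigl(\cP_j^N(x),\cP_j^N(y)\bigr)\le8\eps_j\qquad\text{for every }j.
\]
\end{lemma}

\begin{proof}
Call a time \emph{$k$-bad} if it is bad for the parameters $(\cP_k,n_k,\eps_k)$. Put $t_1=0$. For $k\ge2$ choose $t_k\ge\max\{2t_{k-1},n_k^4\}$ so large that the following holds for each of $\nu$ and $\nu'$, outside a set of measure $2^{-k}$:
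\begin{equation}\label{eq:fewbad}
\text{for every $N\ge t_k$, at most $\eps_kN$ of the times $t<N$ are $k$-bad.}
\end{equation}
Let $k(t)=k$ for $t_k\le t<t_{k+1}$. The partitions $\xi_t=\cP_{k(t)}^t$ increase with $t$, and $\xi_0=\{X\}$.

\emph{The construction.} We define random times $0=\tau_0<\tau_1<\cdots$ and two random decreasing sequences of atoms $u_i,u_i'\in\xi_{\tau_i}$, starting from $u_0=u_0'=X$. Suppose that $t=\tau_i$, $u_i$ and $u_i'$ are given, and put $k=k(t)$.
\begin{itemize}
\item If $t$ is $k$-bad for $\nu$ on $u_i$ or for $\nu'$ on $u_i'$, we make a \emph{short step}. We set $\tau_{i+1}=t+1$ and $D_i=1$.
\item Otherwise we make a \emph{long step} and set $\tau_{i+1}=t+n_k$. The laws $\nu^{n_k}(\cdot|u_i)$ and $(\nu')^{n_k}(\cdot|u_i')$ of the next $\cP_k$-words are within $2\eps_k$ of each other. We draw these two words $b,b'$ from an optimal coupling and set $D_i=n_k\cbar_{n_k}(b,b')$.
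\end{itemize}
Next we draw $u_{i+1}\in\xi_{\tau_{i+1}}$ according to $\nu$, conditioned on $u_i$ and, after a long step, on $b$. Independently, we draw $u_{i+1}'$ according to $\nu'$ in the same way.

Let $\cF_i$ be generated by the choices made up to $u_i,u_i'$. Then $\tau_{i+1}$ is $\cF_i$-measurable, and given $\cF_i$ the atom $u_{i+1}$ has law $\nu(\cdot|u_i)$. So for $C\in\xi_s$ the sequence $\nu(C|u_i)$ is a martingale. It starts at $\nu(C)$, and at $i=s$ it is the indicator of the event $u_s\subset C$. Thus the decreasing sequence of atoms of the partitions $\xi_t$ determined by $(u_i)$ has the law of $(\xi_t(x))_{t\ge0}$ under $\nu$. The same holds for $(u_i')$ and $\nu'$. Disintegrating $\nu$ and $\nu'$ over these sequences, we obtain random points $x\in\bigcap_iu_i$ and $y\in\bigcap_iu_i'$ with laws $\nu$ and $\nu'$. Their joint law is our coupling.

\emph{The estimate.} Fix $j$. From time $t_j$ on, the partitions in use refine $\cP_j$. A step starting at a time $t\ge t_2$ has length at most $t^{1/4}$. By subadditivity,
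\[
N\cbar_N\bigl(\cP_j^N(x),\cP_j^N(y)\bigr)\le\sum_{t_j\le\tau_i<N}D_i+o(N).
\]
By the Borel-Cantelli lemma, almost surely both $x$ and $y$ satisfy \eqref{eq:fewbad} for all large $k$. Since $t_k\ge2t_{k-1}$, the short steps contribute at most
\[
O(1)+\sum_{j\le k\le k(N)}2\eps_k\min\{t_{k+1},N\}\le6\eps_jN+O(1).
\]
For a long step in the sum, $\E(D_i|\cF_i)\le2\eps_j(\tau_{i+1}-\tau_i)$. These conditional expectations add up to at most $2\eps_jN+o(N)$. Finally, the martingale $\sum_i(D_i-\E(D_i|\cF_i))/(\tau_i+1)$ is bounded in $L^2$, because $\sum_tn_{k(t)}^2/(t+1)^2<\infty$. It converges almost surely, and Kronecker's lemma gives $\sum_{\tau_i<N}(D_i-\E(D_i|\cF_i))=o(N)$. The total is at most $8\eps_jN+o(N)$.
\end{proof}

\begin{corollary}\label{cor:sets}
In the setting of Lemma \ref{lem:forget}, assume that $\diam\cP<\eps$. If $A,B\subset X_W$ are nonempty Borel sets with $h(A,\cP),h(B,\cP)>h_\mu(\cP)-\eta$, then $\rho(A,B)\le8\eps$.
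\end{corollary}

\begin{proof}
By (E4), the sets $A$ and $B$ carry measures satisfying \eqref{eq:local}. Both are $(\cP,n,\eps)$-forgetful. Apply Lemma \ref{lem:couple} with constant sequences, and then \eqref{eq:names}.
\end{proof}

For the converse we must turn single close pairs into a coupling. The following lemma does this; its proof is in the appendix.

\begin{lemma}\label{lem:duality}
Let $\beta,\gamma$ be Borel probability measures on the space $\Omega$ of one-sided sequences over a finite alphabet. Suppose that an $F_\sigma$ set $Z\subset\Omega\times\Omega$ meets every Borel rectangle $E\times F$ with $\beta(E)\gamma(F)>0$. Then some coupling of $\beta$ and $\gamma$ is concentrated on $Z$.
\end{lemma}

\begin{theorem}\label{thm:measure}
For an ergodic measure $\mu$ of a TDS $(X,T)$, the following conditions are equivalent:
\begin{enumerate}
\item $\mu$ is $\cbar$-Bernoulli,
\item any two rich measures on $G_\mu$ have a coupling under which $\rho(x,y)=0$ almost surely,
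\item $\rho(A,B)=0$ for all rich sets $A,B\subset G_\mu$, and
\item there is a Borel set $M$ with $\mu(M)=1$ such that $\rho(A,B)=0$ for all compact rich sets $A,B\subset M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Proposition \ref{prop:rich}, a rich set $A\subset G_\mu$ has $h(A,\cP)=h_\mu(\cP)$ for every $\mu$-regular $\cP$. It also lies in $X_W$ for every neighbourhood $W$ of $\mu$. So Corollary \ref{cor:sets} gives (3), and (3) implies (4). By (E3), a rich measure satisfies \eqref{eq:local} for every $\mu$-regular $\cP$ and every $\eta>0$. Apply Lemmas \ref{lem:forget} and \ref{lem:couple} to a basic sequence, with $\eps_k=1/k$. Together with \eqref{eq:names}, they give (2).

Each of (2) and (4) implies the following statement.
\begin{itemize}
\item[$(*)$] There is a Borel set $M\subset G_\mu$ with $\mu(M)=1$ such that $\rho(A,B)=0$ whenever $A,B\subset M$ are Borel and $\nu(A)\nu'(B)>0$ for some rich measures $\nu,\nu'$ on $G_\mu$.
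\end{itemize}
Under (2), take $M=G_\mu$ and couple the rich measures $\nu(\cdot|A)$ and $\nu'(\cdot|B)$. Under (4), pass to compact subsets of $A$ and $B$ of positive measure. It remains to deduce (1) from $(*)$.

Fix any partition $\cP$ and $\eps>0$. Choose compact sets $K_P\subset P$, $P\in\cP$, whose union $K$ has $\mu(K)>1-\eps$. Let $0<\delta<\eps$ be smaller than the distances between these sets. Let $H$ be the set of points of $M$ which visit $K$ with density $\mu(K)$, so that $\mu(H)=1$. Suppose that $x,y\in H$ and $\rho(x,y)<\delta$. For large $N$ we have $\cbar_{N,\delta}(x,y)<\delta$. In a match that witnesses this, at most $2\eps N$ pairs involve a point outside $K$. Each remaining pair lies in a single atom of $\cP$. Hence $(\cP^\infty(x),\cP^\infty(y))$ belongs to the $F_\sigma$ set
\[
Z=\{(u,v):\cbar_N(u_0\dots u_{N-1},v_0\dots v_{N-1})\le3\eps\text{ for all large }N\}.
\]

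By Lemma \ref{lem:past}, for a.e.\ $\omega$ the measure $\mu_\omega$ is rich and $\mu_\omega(H)=1$. The measure $\mu$ is rich as well. Let $\beta$ and $\gamma$ be the laws of the $\cP$-itinerary under $\mu_\omega$ and $\mu$. If $\beta(E)\gamma(F)>0$, then $(*)$ applies to the sets of points of $H$ with itinerary in $E$ and in $F$. It shows that $Z$ meets $E\times F$. By Lemma \ref{lem:duality}, some coupling of $\beta$ and $\gamma$ is concentrated on $Z$. The reverse Fatou lemma gives $\limsup_N\cbar_N(\mu_\omega^N,\mu^N)\le3\eps$ for a.e.\ $\omega$. Using it once more, we find $N$ with
\[
\int\cbar_N(\mu_\omega^N,\mu^N)\,d\hat\mu(\omega)<4\eps.
\]
For $u\in\cP^m$, the law $\mu^N(\cdot|u)$ is the average of $\mu_\omega^N$ over those $\omega$ whose $\cP$-past ends with $u$. By convexity, $\alpha_{N,m}(\cP)<4\eps$ for every $m$. This proves (1).
\end{proof}

\section{Topological loosely Bernoulli systems}\label{sec:TLB}

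\begin{definition}
A TDS $(X,T)$ is \textbf{topologically loosely Bernoulli} if $\rho_{FK}(A,B)=0$ for all rich sets $A,B\subset X$. It is \textbf{topologically Bernoulli} if the same holds for $\rho_B$.
\end{definition}

Both properties are invariant under conjugacy. They force unique ergodicity because of the following simple fact (compare \cite{KL}).

\begin{lemma}\label{lem:apart}
If $\mu\ne\nu$ are ergodic, then $\rho(G_\mu,G_\nu)>0$.
\end{lemma}

\begin{proof}
Take a continuous $\phi$ with $|\phi|\le1$ and $\int\phi\,d\mu\ne\int\phi\,d\nu$. Suppose that $x\in G_\mu$, $y\in G_\nu$ and $\rho(x,y)<\delta$. Comparing Birkhoff sums along matches, we get
\[
\Bigl|\int\phi\,d\mu-\int\phi\,d\nu\Bigr|\le2\delta+\sup\{|\phi(z)-\phi(z')|:d(z,z')<\delta\}.
\]
This is impossible for small $\delta$.
\end{proof}

\begin{theorem}\label{thm:models}
A TDS is topologically loosely Bernoulli if and only if it is a topological model of a loosely Bernoulli system. It is topologically Bernoulli if and only if it is a topological model of a Bernoulli system.
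\end{theorem}

\begin{proof}
If $\mu$ is the only invariant measure, then $G_\mu=X$. If $\mu$ is also $\cbar$-Bernoulli, then Theorem \ref{thm:measure} shows that any two rich sets are at distance zero.

Conversely, assume that any two rich sets are at distance zero. The set $G_\mu$ is rich for every ergodic $\mu$, so by Lemma \ref{lem:apart} there is only one ergodic measure. It is $\cbar$-Bernoulli by Theorem \ref{thm:measure}.
\end{proof}

We turn to measures of maximal entropy. For finite open covers, let $N(\cV|\cU)$ be the least $k$ such that every element of $\cU$ is covered by $k$ elements of $\cV$. Put $h(T|\cU)=\sup_\cV\lim_n\frac1n\log N(\cV^n|\cU^n)$. A TDS is \textbf{asymptotically $h$-expansive} if $\inf_\cU h(T|\cU)=0$. In that case $\htop(T)<\infty$ and the map $\nu\mapsto h_\nu(T)$ is upper semicontinuous on invariant measures \cite{misiurewicz}. We also use Bowen's inequality \cite[Theorem 2]{bowen}: in every TDS and for every $s\ge0$,
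\begin{equation}\label{eq:bowen}
h\bigl(\{x:h_\nu(T)\le s\text{ for some }\nu\in V(x)\}\bigr)\le s.
\end{equation}

\begin{theorem}\label{thm:mme}
For an asymptotically $h$-expansive TDS, the following conditions are equivalent:
\begin{enumerate}
\item there is a unique measure of maximal entropy, and it is $\cbar$-Bernoulli,
\item $\rho(A,B)=0$ for all nonempty Borel sets with $h(A)=h(B)=\htop(T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2). By upper semicontinuity, measures of maximal entropy exist, and they are averages of ergodic ones. If $\mu$ is an ergodic one, then by Proposition \ref{prop:rich} every rich subset of $G_\mu$ has entropy $\htop(T)$. Lemma \ref{lem:apart} gives uniqueness, and Theorem \ref{thm:measure} shows that $\mu$ is $\cbar$-Bernoulli.

Assume (1), call the measure $\mu$, and let $A,B$ be as in (2). Fix $\eps>0$ and a $\mu$-regular $\cP$ with $\diam\cP<\eps$. Take $\eta$ and $W$ from Lemma \ref{lem:forget}. Choose an open cover $\cU$ with $h(T|\cU)<\eta/3$, and a $\mu$-regular $\cQ$ refining both $\cP$ and $\cU$. Shrink $W$ so that Lemma \ref{lem:compare} holds for $\cP$, $\cQ$ and $\theta=\eta/3$.

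Put $A'=A\cap X_W$. If $W$ contains all invariant measures, then $A'=A$. Otherwise, by upper semicontinuity, the invariant measures outside $W$ have entropy at most some $s<\htop(T)$. Then $h(X\setminus X_W)\le s$ by \eqref{eq:bowen}. In both cases $A'$ is nonempty and $h(A')=\htop(T)$. By (E2), (E1) and Lemma \ref{lem:compare},
\[
h_\mu(\cQ)\le h(A')\le h(A',\cQ)+\frac\eta3\le h(A',\cP)+h_\mu(\cQ)-h_\mu(\cP)+\frac{2\eta}3.
\]
Hence $h(A',\cP)>h_\mu(\cP)-\eta$, and the same holds for $B\cap X_W$. Corollary \ref{cor:sets} gives $\rho(A,B)\le8\eps$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Examples of topologically loosely Bernoulli systems}
By Theorem \ref{thm:models} and the Jewett-Krieger theorem, there are minimal topologically Bernoulli systems of every entropy in $(0,\infty]$. The models of systems Kakutani equivalent to a Bernoulli shift are topologically loosely Bernoulli. In contrast, by Theorem \ref{thm:measure}, every model of Feldman's non-loosely Bernoulli $K$-automorphism \cite{feldman} contains two compact rich sets at positive Feldman-Katok distance.

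A mixing shift of finite type has a unique measure of maximal entropy. It is a mixing Markov measure, hence Bernoulli \cite{ornstein}. So Theorem \ref{thm:mme} yields the following.

\begin{corollary}
In a mixing shift of finite type, any two nonempty Borel sets of full Hausdorff dimension are at Besicovitch distance zero.
\end{corollary}

\begin{remark}
Two other natural notions of a large set do not work in Theorem \ref{thm:main}. For any ergodic measure, two sets of positive measure contain points of one orbit, so their Feldman-Katok distance is always zero. On the other hand, in a minimal TDS every orbit has full entropy in the sense of $(n,\eps)$-separated sets, and has Feldman-Katok diameter zero. If the entropy is positive, then by \cite{GRK} some two orbits are at positive distance, even in a model of a Bernoulli shift.
\end{remark}

\subsection{There is no positive threshold}
We now prove Theorem \ref{thm:nogap}. All blocks of one level will share a long common core, interrupted by a small proportion of filler. Different blocks have their filler at very different scales. When two cores are matched, the filler of one block has almost nothing opposite to it, and this loss cannot be recovered at lower levels.

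A \textbf{match} of two words is a family of pairs of positions with equal letters, strictly increasing in both coordinates. Its \textbf{fit} is the number of pairs. Subwords always occupy given intervals of positions.

Fix an integer $p\ge1/\eps$ and put $\kappa=p/(2p+1)<1/2$. Given integers $K,R\ge2$, we consider words $w_1,\dots,w_K$ of length $(p+1)R^K$, built from one \textbf{core} word of length $pR^K$. The word $w_j$ consists of $R^{K-j}$ \textbf{periods}. Each period is made of $R^j$ \textbf{filler} letters followed by the next $pR^j$ letters of the core. A position in $w_i$ and a position in $w_j$ form a \textbf{twin pair} if they come from the same position of the core.

\begin{lemma}\label{lem:words}
Let $0<\theta<1$, $N\ge2^{2/\theta}$ and $K\ge2$. For all large $R$, the core and filler letters can be chosen in $\{1,\dots,N\}$ so that:
\begin{enumerate}
\item $w_1$ begins with $1$ and $w_2$ begins with $2$,
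\item each letter has frequency between $(1-\theta)/N$ and $(1+\theta)/N$ in each $w_j$, and
\item if $i\ne j$ and $u,v$ are subwords of $w_i,w_j$, then every match of $u$ and $v$ without twin pairs has fit at most $\theta(|u|+|v|)+\sqrt R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all core and filler letters independently and uniformly. Then (1) has probability $N^{-2}$, and the probability of (2) tends to $1$ as $R\to\infty$. It is enough to prove the latter for (3) as well.

Fix $u,v$, put $s=|u|+|v|$ and $m=\lceil\theta s+\sqrt R\rceil$. There are at most $2^s$ increasing families of $m$ pairs of positions. A family without twin pairs defines a multigraph on the independent letters, with $m$ edges and no loops. Its degrees are at most $2$, since each independent letter occurs at most once in each word. So it contains a forest with at least $m/2$ edges, and the family is a match with probability at most $N^{-m/2}$. Thus (3) fails for $u,v$ with probability at most $2^sN^{-m/2}\le N^{-\sqrt R/2}$. The number of choices of $i,j,u,v$ is polynomial in $R$.
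\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogap}]
Choose $\theta_0>0$ with $2\kappa+13\theta_0<1$. Put
\[
\theta_k=2^{-k}\theta_0,\qquad N_k=\lceil2^{2/\theta_k}\rceil,\qquad\kappa_k=\kappa+3\sum_{l<k}\theta_l\le\kappa+6\theta_0.
\]
We construct $N_k$ words of a common length $L_k$, called $k$-blocks, with the following property.
\begin{itemize}
\item[$(H_k)$] If $u,v$ are subwords of two $k$-blocks with different indices, then every match of $u$ and $v$ has fit at most $\kappa_k(|u|+|v|)+\theta_kL_k$.
\end{itemize}
The $0$-blocks are the letters $1,\dots,N_0$, and $(H_0)$ is clear. Given the $k$-blocks, apply Lemma \ref{lem:words} with $\theta=\theta_k$, $N=N_k$, $K=N_{k+1}$ and $R\ge7/\theta_{k+1}$. The $(k+1)$-block $W_j$ is obtained from $w_j$ by replacing every letter with the $k$-block of that index. Write $L=L_k$, so that $L_{k+1}=(p+1)R^KL$.

To prove $(H_{k+1})$, fix $i<j$. Each pair in a match of subwords of $W_i$ and $W_j$ lies in a \emph{cell}, given by a position in $w_i$ (its row) and a position in $w_j$ (its column). Call the pair \emph{synchronous} if its cell is a twin pair. The \emph{spans} of a match are the shortest subwords $u,v$ of $W_i,W_j$ that contain it. We treat two special cases first.

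\emph{Case A: the match has no synchronous pair.} Its spans meet $s\le(|u|+|v|)/L+4$ of the $k$-blocks in total. The cells used by the match form a chain in the product order, so there are at most $s$ of them. The parts of the match lying in different cells have disjoint spans. By $(H_k)$, the cells where $w_i$ and $w_j$ have different letters contribute at most $\kappa_k(|u|+|v|)+s\theta_kL$.

Among the used cells with equal letters, take a maximal family in which no two share a row or a column. By Lemma \ref{lem:words}(3), it has at most $\theta_ks+\sqrt R$ members. Every used cell with equal letters shares a row or a column with a member, and a row or a column holds at most $L$ pairs. So these cells contribute at most $2L(\theta_ks+\sqrt R)$. As $12\theta_k<1$, the whole fit is at most
\[
\kappa_{k+1}(|u|+|v|)+3\sqrt R\,L.
\]

\emph{Case B: the first and last pairs are synchronous and lie in one period of $w_j$.} Let them come from the core positions $a\le b$. Then $|v|\le(b-a+1)L$. In $w_i$ these two core positions are at distance at least $(1+1/p)(b-a)-R^i$. Hence
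\[
|u|\ge(1+1/p)|v|-(R^i+3)L.
\]
Since $2+1/p=1/\kappa$, the fit is at most
\[
|v|\le\kappa(|u|+|v|)+\kappa(R^i+3)L\le\kappa(|u|+|v|)+R^iL.
\]

Now take any match. For each period of $w_j$ that has a synchronous pair, cut out the part of the match from the first such pair to the last. This divides the match into at most $R^{K-j}$ parts as in Case B and at most $2R^{K-j}$ parts as in Case A. The parts have disjoint spans. Since $1\le i<j$, the error terms add up to at most
\[
R^{K-j}(R^i+6\sqrt R)L\le7R^{K-1}L\le\theta_{k+1}L_{k+1}.
\]
This proves $(H_{k+1})$.

Let $X$ be the one-sided subshift of all sequences whose finite subwords occur in blocks. For every $k$, each point of $X$ is a concatenation of $k$-blocks after deleting fewer than $L_k$ initial letters. So the entropy of $X$ is at most $(\log N_k)/L_k$, which tends to $0$ because $L_k\ge2^{N_k}$ for $k\ge1$. By Lemma \ref{lem:words}(2), every $k$-block occurs in every $(k+1)$-block, so $X$ is minimal. By the same property, the frequency of a word $w$ in any $(k+1)$-block is within $\theta_k+|w|/L_k$ of its mean frequency in the $k$-blocks. Hence frequencies converge uniformly and $X$ is uniquely ergodic.

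Let $x,y\in X$ and $\delta>0$. Choose $r$ such that points with the same first $r$ letters are at distance less than $\delta$. Delete initial segments so that $x$ and $y$ become concatenations of $(k+1)$-blocks, and pair these blocks in order. In each pair match the two copies of the core, leaving out the last $r$ letters of each $k$-block. This shows that
\[
\fbar_\delta(x,y)\le1-\frac p{p+1}\Bigl(1-\frac r{L_k}\Bigr).
\]
Letting $k\to\infty$, we get $\fbar_\delta(x,y)\le1/(p+1)<\eps$.

Finally, by Lemma \ref{lem:words}(1) there are points $x,y\in X$ which, for every $k$, begin with the first and with the second $k$-block, respectively. Let $\delta$ be so small that $\delta$-close points have the same first letter. By $(H_k)$,
\[
\fbar_{L_k,\delta}(x,y)\ge1-2\kappa-13\theta_0>0\qquad\text{for every }k.
\]
Thus $\rho_{FK}(x,y)>0$. The sets $\{x\}$ and $\{y\}$ are rich by Proposition \ref{prop:rich}. By Theorem \ref{thm:models}, the invariant measure of $X$ is not loosely Bernoulli.
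\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:duality}]
A \emph{partial coupling} of two finite measures is a finite measure concentrated on $Z$ whose marginals are dominated by them. Starting from zero, repeatedly add a partial coupling of the unused parts of $\beta$ and $\gamma$, whose mass is at least half of the supremum. The added masses tend to $0$. So in the limit we get a partial coupling $\lambda$ such that the unused parts $\beta',\gamma'$ have no nonzero partial coupling. They have equal mass, and we must show that this mass is zero.

Let $C\subset Z$ be closed. Join two words $u,v$ of length $n$ by an edge if the product of their cylinders meets $C$. Give the vertices on the two sides the capacities $\beta'(u)$ and $\gamma'(v)$, and let $m_n$ be the value of a maximal flow in this bipartite graph. Place the flow of each edge at a point of $C$ in the corresponding product of cylinders. We obtain measures on $C$ of mass $m_n$. Every weak$^*$ limit point of them is a partial coupling of $\beta'$ and $\gamma'$. Hence $m_n\to0$.

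By the max-flow min-cut theorem, there are unions of cylinders $E_n,F_n$ with
\[
C\subset(E_n\times\Omega)\cup(\Omega\times F_n),\qquad\beta'(E_n)+\gamma'(F_n)=m_n.
\]
Take the upper limits of $E_n$ and $F_n$ along a subsequence on which $m_n$ is summable. They are null sets and satisfy the same inclusion. Since $Z$ is a countable union of closed sets, there are Borel sets $E,F$ with $\beta'(E)=\gamma'(F)=0$ and $Z\subset(E\times\Omega)\cup(\Omega\times F)$. The rectangle $(\Omega\setminus E)\times(\Omega\setminus F)$ misses $Z$. By assumption, $\beta(\Omega\setminus E)=0$ or $\gamma(\Omega\setminus F)=0$. Hence $\beta'=\gamma'=0$, and $\lambda$ is a coupling.
\end{proof}

\end{document}
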